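\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lara}[2]{\langle #1,#2\rangle}

\title{Weak versus stationary timelike minimal surfaces\\ below the Onsager exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
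\maketitle

\begin{abstract}
A timelike $C^1$-graph in Minkowski space can be minimal in two senses. It may solve the minimal surface system in distributions, or it may be stationary under all ambient variations, which means that it also conserves energy and momentum. General commutator estimates show that these notions agree if the gradient is H\"older continuous with an exponent above Onsager's value $1/3$. We prove that they already agree if the gradient has modulus of continuity $o(h^{1/4})$. This holds in every dimension and codimension, and in any smooth semi-Riemannian ambient space. It follows that classical solutions of the Cauchy problem in Minkowski space are unique among weak solutions of this regularity.
\end{abstract}

\section{Introduction}

Timelike minimal submanifolds of Minkowski space describe the motion of relativistic strings and membranes. For the graph of a scalar function $u$ on $\R^{1+n}$ the governing law is the scalar Born--Infeld equation
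\begin{equation}\label{eq:BI}
\pa_t\Big(\frac{u_t}{\sqrt{1-u_t^2+|\nabla u|^2}}\Big)
=\dv\Big(\frac{\nabla u}{\sqrt{1-u_t^2+|\nabla u|^2}}\Big),
\end{equation}
one of the basic quasilinear wave equations. In other coordinates it describes irrotational flows of a Chaplygin gas (\cite{BH}). The equation expresses that area is critical under vertical variations of the graph. If $u$ is of class $C^2$, area is then critical under all variations, and this is equivalent to the local conservation of energy and momentum.

Below $C^2$ this implication is no longer automatic. For Lipschitz graphs in Euclidean space it was conjectured by Lawson and Osserman (\cite[Conj.\ 2.1]{LO}). It was established for two-dimensional graphs by Hirsch, Mooney and Tione (\cite{HMT}), and under a condition on the $2$-dilation by Tsai and Wang (\cite{TW}). In Lorentzian signature there is no elliptic regularity, and the problem turns into one of Onsager type: how regular must a weak solution be in order to conserve energy? The commutator method of Constantin, E and Titi (\cite{CET}) has been extended to general systems of conservation laws (\cite{GMS,BGSTW}). It shows that $u\in C^{1,\alpha}$ with $\alpha>1/3$ is sufficient, and to our knowledge this is the best H\"older criterion available for \eqref{eq:BI} with $n\ge2$. For the incompressible Euler equations the exponent $1/3$ cannot be lowered (\cite{Is}). Some quantitative hypothesis should be expected here as well. Indeed, Chen, Vasseur and Yu (\cite{CVY}) have constructed non-unique continuous solutions for a class of one-dimensional systems that contains the linearly degenerate $2\times2$ systems with curved wave curves.

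This raises the question of whether $1/3$ is also the threshold for timelike minimal surfaces. We show that it is not. Our main result is that every weak solution whose gradient has modulus of continuity $o(h^{1/4})$ is stationary, and that a weak solution of class $C^{1,1/4}$ has locally bounded first variation (Theorem \ref{th:main}). In particular, weak solutions of class $C^{1,\alpha}$ with $\alpha>1/4$ conserve energy and momentum. There is no restriction on the dimension or codimension, and the ambient metric may be curved. As applications we obtain the conservation laws for Chaplygin potential flows of this regularity (Corollary \ref{cor:chaplygin}) and weak--strong uniqueness for the Cauchy problem in Minkowski space (Theorem \ref{th:unique}). We do not prove that the exponent $1/4$ is optimal.

The proof exploits the fact that the quadratic terms in the equation come from the parametrisation and not from the surface. This null structure also underlies the low regularity well-posedness results of Ai, Ifrim and Tataru (\cite{AIT}) and of Moschidis and Rodnianski (\cite{MR}), which concern solutions in $L^2$-based Sobolev spaces. Section \ref{sec:basic} fixes the two notions of solution. In Section \ref{sec:coord} we show that any $C^{1,\alpha}$-immersion with $\alpha<1/2$ and non-degenerate induced metric has coordinates in which this metric is of class $C^{2\alpha}$. In such coordinates the tangential part of the regularised first variation is, up to a divergence, of fourth order in the increments of the gradient (Section \ref{sec:reg}). To recover the first variation from its tangential part one has to divide a distribution by a matrix of class $C^{1/4}$. This is done by a finite bootstrap in Section \ref{sec:main}. Uniqueness is treated in Section \ref{sec:unique}.

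\section{Weak and stationary solutions of the minimal surface system}\label{sec:basic}

Let $N=d+k$ and let $G$ be a smooth semi-Riemannian metric on an open set $\mathcal U\subseteq\R^d\times\R^k$. Greek indices run from $1$ to $d$, capital indices from $1$ to $N$, and repeated indices are summed. Let $\Om\subseteq\R^d$ be open. We call $X\in C^1(\Om,\mathcal U)$ \emph{non-degenerate} if the induced metric
\[
g_{\mu\nu}=G_{AB}(X)\,\pa_\mu X^A\pa_\nu X^B
\]
is invertible at every point. For such a map we set
\begin{equation}\label{eq:defs}
\begin{aligned}
a^{\mu\nu}&:=\sqrt{|\det g|}\,g^{\mu\nu}, &\qquad Q_{\nu A}&:=G_{AB}(X)\,\pa_\nu X^B,\\
S^\mu_A&:=a^{\mu\nu}Q_{\nu A}, & f_A&:=\tfrac12a^{\mu\nu}(\pa_AG_{BC})(X)\,\pa_\mu X^B\pa_\nu X^C .
\end{aligned}
\end{equation}
The first variation of the area $\int\sqrt{|\det g|}\,dx$ in the direction $Y\in C^1_c(\Om,\R^N)$ is
\begin{equation}\label{eq:firstvar}
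\int_\Om\big(S^\mu_A\,\pa_\mu Y^A+f_AY^A\big)\,dx=-\lara{H}{Y},
\qquad H_A:=\pa_\mu S^\mu_A-f_A .
\end{equation}
Thus $H=H[X]$ is a distribution of order at most one, namely the mean curvature multiplied by the area density.

Area does not depend on the parametrisation, and we shall use this in two ways. First, if $\Psi$ is a $C^1$-diffeomorphism onto an open subset of $\Om$ that contains the support of $Y$, then
\begin{equation}\label{eq:invariance}
\lara{H[X\circ\Psi]}{Y\circ\Psi}=\lara{H[X]}{Y}.
\end{equation}
Second, the mean curvature of a \emph{smooth} non-degenerate map is normal:
\begin{equation}\label{eq:normal}
H_A\,\pa_\nu X^A=0 .
\end{equation}

\begin{Definition}\label{def:sol}
Let $u\in C^1(\Om,\R^k)$ be such that its graph $X(x)=(x,u(x))$ lies in $\mathcal U$ and is non-degenerate. We call $u$ a \emph{weak solution} of the minimal surface system if $H_A=0$ for all $A>d$. We call $u$ \emph{stationary} if $H_A=0$ for all $A$.
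\end{Definition}

Suppose that $G$ has constant coefficients. Then $\sqrt{|\det g|}=L(Du)$ is a function of $p=Du$ alone. Write $F^\mu:=\pa L/\pa p_\mu\in\R^k$, and let
\[
T^\mu_\nu(p):=F^\mu(p)\cdot p_\nu-\delta^\mu_\nu L(p)
\]
be the energy-momentum tensor. The last $k$ components of $S^\mu$ form the vector $F^\mu$. Since $S^\mu_A\pa_\nu X^A=L\delta^\mu_\nu$, the first $d$ components are $-T^\mu_\nu$. Hence $u$ is a weak solution if and only if $\pa_\mu F^\mu(Du)=0$, and a weak solution is stationary if and only if
\begin{equation}\label{eq:divT}
\pa_\mu\big(T^\mu_\nu(Du)\big)=0\qquad(\nu=1,\dots,d).
\end{equation}
For the Minkowski metric and $k=1$ the first of these equations is \eqref{eq:BI}.

Given a compact set $K\subseteq\Om$ and a continuous map $v$ on $\Om$, we put
\[
\osc_K(v,h):=\sup\{|v(x)-v(y)| : x\in K,\ |x-y|\le h\}.
\]
We write $X\in c^{1,\alpha}_\loc$ if $X\in C^1$ and $\osc_K(DX,h)=o(h^\alpha)$ as $h\to0$, for every $K$. Note that $C^{1,\alpha'}_\loc\subseteq c^{1,\alpha}_\loc$ for $\alpha'>\alpha$.

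We fix an even function $0\le\rho\in C_c^\infty(B_1(0))$ with $\int\rho=1$, and set $\rho_\eps:=\eps^{-d}\rho(\cdot/\eps)$ and $v_\eps:=v*\rho_\eps$. Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on the given maps and on the compact set under consideration, but never on a scale parameter.

\section{Adapted coordinates for $C^{1,\alpha}$-immersions}\label{sec:coord}

In graph coordinates the induced metric is only as regular as $Du$. We now show that a change of coordinates doubles its H\"older exponent. The new coordinates are defined by a paraproduct in the sense of Bony (\cite{Bo}). The construction is in the spirit of Alinhac's paracomposition (\cite{Al}), and the expansion \eqref{eq:controlled} below says that their differential is controlled by $DX$ in the sense of Gubinelli (\cite{Gu}, cf.\ also \cite{GIP}).

\begin{Lemma}\label{lem:controlled}
Let $0<\alpha<1/2$, $X\in C^{1,\alpha}_\loc(\Om,\R^N)$, $P:=DX$ and $\Pi\in C^\alpha_\loc(\Om,\R^{d\times N})$. Then each point of $\Om$ has a neighbourhood on which there is a $C^{1,\alpha}$-diffeomorphism $\Phi$ whose differential $M=D\Phi$ satisfies
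\begin{equation}\label{eq:controlled}
M(x')-M(x)=M(x)\,\Pi(x)\big(P(x')-P(x)\big)+O(|x'-x|^{2\alpha}).
\end{equation}
\end{Lemma}

\begin{proof}
Let the point be $0$. Choose $\chi\in C_c^\infty(B_2(0))$ with $\chi=1$ on $B_1(0)$, and for small $r>0$ define functions on $\R^d$ by
\[
V(x):=\chi(x)\Big(\frac{X(rx)-X(0)}{r}-P(0)x\Big),\qquad \hat\Pi(x):=\chi(x)\,\Pi(rx).
\]
Then $\|V\|_{C^{1,\alpha}}\lesssim r^\alpha$ and $\|\hat\Pi\|_{C^\alpha}\lesssim1$, and $DV(x)=P(rx)-P(0)$ on $B_1(0)$. It suffices to find, for one value of $r$, a diffeomorphism $\Phi$ of $\R^d$ that satisfies \eqref{eq:controlled} with $DV$ and $\hat\Pi$ in place of $P$ and $\Pi$. The map $x\mapsto r\Phi(x/r)$ then has the required properties near $0$.

Set $W_0:=V*\rho_1$ and $W_j:=V*\rho_{2^{-j}}-V*\rho_{2^{1-j}}$ for $j\ge1$. Then $V=\sum_jW_j$ in $C^1$, and since $\rho$ is even,
\begin{equation}\label{eq:Wj}
|D^mW_j|\lesssim r^\alpha\,2^{j(m-1-\alpha)}\qquad(m=0,1,2).
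\end{equation}
For $A\in C^\alpha(\R^d,\R^{d\times N})$ let $A_j:=A*\rho_{2^{-j}}$. We have
\begin{equation}\label{eq:Aj}
|A_j-A|\lesssim2^{-j\alpha}\|A\|_{C^\alpha},\qquad
|D^mA_j|\lesssim2^{j(m-\alpha)}\|A\|_{C^\alpha}\quad(m=1,2).
\end{equation}
Define $\mathcal TA:=\sum_{j\ge0}A_jW_j$. By \eqref{eq:Wj} and \eqref{eq:Aj},
\[
|D^m(A_jW_j)|\lesssim r^\alpha\|A\|_{C^\alpha}2^{j(m-1-\alpha)}\qquad(m=0,1,2).
\]
To estimate an increment of $D\mathcal TA$ over a distance $h$, use the case $m=2$ for $2^{-j}\ge h$ and the case $m=1$ for $2^{-j}<h$. This gives $\|\mathcal TA\|_{C^{1,\alpha}}\lesssim r^\alpha\|A\|_{C^\alpha}$.

Consequently, for $r$ small the affine map $A\mapsto(I+D\mathcal TA)\hat\Pi$ is a contraction of $C^\alpha(\R^d,\R^{d\times N})$. Its fixed point $A$ is bounded in $C^\alpha$, independently of $r$. We put
\[
\Phi(x):=x+(\mathcal TA)(x),\qquad M:=D\Phi,
\]
and fix $r$ so small that $|M-I|\le1/2$. Then $\Phi$ is a $C^{1,\alpha}$-diffeomorphism of $\R^d$, and $A=M\hat\Pi$.

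Now fix $x,x'$ with $h:=|x'-x|\le1$. As a function of $z$,
\[
M(z)-I-A(x)DV(z)=\sum_{j\ge0}R_j(z),\qquad R_j:=(A_j-A(x))\,DW_j+(DA_j)\,W_j .
\]
On the segment from $x$ to $x'$, \eqref{eq:Wj} and \eqref{eq:Aj} imply
\[
|R_j|\lesssim(2^{-j\alpha}+h^\alpha)\,2^{-j\alpha},\qquad
|DR_j|\lesssim(2^{-j\alpha}+h^\alpha)\,2^{j(1-\alpha)} .
\]
Since $2\alpha<1$, we obtain
\[
\sum_j|R_j(x')-R_j(x)|\lesssim h\sum_{2^{-j}\ge h}2^{j(1-2\alpha)}+h^\alpha\sum_{2^{-j}<h}2^{-j\alpha}\lesssim h^{2\alpha}.
\]
As $A(x)=M(x)\hat\Pi(x)$, this is the desired expansion.
\end{proof}

Choosing for $\Pi$ the tangential projection leads to the coordinates we are looking for.

\begin{Proposition}\label{prop:coord}
Let $0<\alpha<1/2$ and let $X\in C^{1,\alpha}_\loc(\Om,\mathcal U)$ be non-degenerate. Then near each point of $\Om$ there is a $C^{1,\alpha}$-diffeomorphism $\Phi$ such that the metric induced by $\tilde X:=X\circ\Phi^{-1}$ is of class $C^{2\alpha}$. If $X\in c^{1,\alpha}_\loc$, then also $\tilde X\in c^{1,\alpha}_\loc$.
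\end{Proposition}

\begin{proof}
Write $G$ for the matrix $G(X(x))$, and apply Lemma \ref{lem:controlled} with $\Pi:=g^{-1}P^\intercal G$. This choice gives
\begin{equation}\label{eq:proj}
P^\intercal G\,(I-P\Pi)=0 .
\end{equation}
At the point $\Phi(x)$ the differential of $\tilde X$ is $\tilde P:=PM^{-1}$, and the induced metric is $\tilde g:=\tilde P^\intercal G\tilde P$. Since $\Phi$ is bi-Lipschitz, we may estimate these as functions of $x$.

Denote by $\Delta$ the increment from $x$ to $x'$, and let $h=|x'-x|$. All other quantities are evaluated at $x$ unless indicated. By \eqref{eq:controlled},
\begin{equation}\label{eq:DeltaP}
\Delta\tilde P=\big(\Delta P-PM^{-1}\Delta M\big)M(x')^{-1}
=(I-P\Pi)\,\Delta P\,M(x')^{-1}+O(h^{2\alpha}).
\end{equation}
In particular $|\Delta\tilde P|\lesssim|\Delta P|+h^{2\alpha}$, which proves the last claim. Moreover, \eqref{eq:proj} and \eqref{eq:DeltaP} show that $\tilde P^\intercal G\,\Delta\tilde P=O(h^{2\alpha})$. Since $\Delta G=O(h)$, it follows that
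\[
\Delta\tilde g=\tilde P^\intercal G\,\Delta\tilde P+(\Delta\tilde P)^\intercal G\tilde P+O(|\Delta\tilde P|^2+h)=O(h^{2\alpha}).\qedhere
\]
\end{proof}

\section{The first variation via regularisation}\label{sec:reg}

Our next aim is a substitute for \eqref{eq:normal} for rough immersions. We rely on the following standard commutator estimates (\cite{CET,GMS}). Their use for the metric induced by a regularised immersion goes back to Conti, De Lellis and Sz\'ekelyhidi (\cite{CDS}).

\begin{Lemma}\label{lem:comm}
Let $v,w$ be continuous on $\Om$, let $\Theta$ be smooth on a neighbourhood of the range of $v$, and let $K\subseteq\Om$ be compact. Then, on $K$ and for $\eps$ small:
\begin{itemize}
\item[(i)] $|v_\eps-v|+\eps|Dv_\eps|\lesssim\osc_K(v,\eps)$.
\item[(ii)] $|(vw)_\eps-v_\eps w_\eps|\lesssim\osc_K(v,\eps)\osc_K(w,\eps)$.
\item[(iii)] $|\Theta(v)_\eps-\Theta(v_\eps)|+\eps\,|D(\Theta(v)_\eps-\Theta(v_\eps))|\lesssim\osc_K(v,\eps)^2$.
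\end{itemize}
\end{Lemma}

\begin{proof}
Fix $x\in K$. The left hand sides of (i) and (ii) are unchanged if we subtract the constants $v(x)$ and $w(x)$, and then the estimates are immediate. The commutator in (iii) vanishes for affine $\Theta$, so we may assume that $\Theta$ and $D\Theta$ vanish at $v(x)$. Then $|\Theta(v)|\lesssim\osc_K(v,\eps)^2$ on $B_\eps(x)$. Also, $|\Theta(v_\eps(x))|\lesssim\osc_K(v,\eps)^2$ and $|D\Theta(v_\eps(x))|\lesssim\osc_K(v,\eps)$. Together with (i) this gives (iii).
\end{proof}

\begin{Proposition}\label{prop:tangential}
Let $X\in C^{1,1/4}_\loc(\Om,\mathcal U)$ be non-degenerate, suppose that $g\in C^{1/2}_\loc$, and let $H=H[X]$. Given a compact set $K\subseteq\Om$, put $\omega:=\osc_K(DX,\eps)+\eps^{1/2}$. Then for $\eps$ small there are smooth fields $\tau_\eps,\pi_\eps$ near $K$ such that
\begin{equation}\label{eq:tangential}
(H_A)_\eps\,\pa_\nu X_\eps^A=\pa_\mu(\tau_\eps)^\mu_\nu+(\pi_\eps)_\nu ,
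\end{equation}
and on $K$ we have
\[
|\tau_\eps|\lesssim\omega^2\lesssim\eps^{1/2},\qquad|\pi_\eps|\lesssim\omega^2\eps^{-1/2}.
\]
\end{Proposition}

\begin{proof}
For $\eps$ small, $X_\eps$ is a smooth non-degenerate map near $K$. We denote by $\hat g,\hat a,\hat Q,\hat S,\hat f,\hat H$ the quantities that it defines via \eqref{eq:defs} and \eqref{eq:firstvar}. They must be distinguished from the convolutions $g_\eps,a_\eps$, etc. Setting $E:=S_\eps-\hat S$, we have
\[
(H_A)_\eps-\hat H_A=\pa_\mu E^\mu_A-(f_\eps-\hat f)_A .
\]
We contract this with $\pa_\nu X^A_\eps$ and apply \eqref{eq:normal} to $X_\eps$. The result is \eqref{eq:tangential} with
\begin{equation}\label{eq:taupi}
(\tau_\eps)^\mu_\nu:=E^\mu_A\,\pa_\nu X^A_\eps,\qquad
(\pi_\eps)_\nu:=-E^\mu_A\,\pa_\mu\pa_\nu X^A_\eps-(f_\eps-\hat f)_A\,\pa_\nu X_\eps^A .
\end{equation}

It remains to estimate these terms on $K$. Note that $\eps^{1/2}\le\omega\lesssim\eps^{1/4}$. Both $g$ and $f$ are smooth functions of $(X,DX)$, so Lemma \ref{lem:comm} (iii) gives
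\begin{equation}\label{eq:ghat}
|f_\eps-\hat f|+|g_\eps-\hat g|+\eps|D(g_\eps-\hat g)|\lesssim\omega^2 .
\end{equation}
Since $g\in C^{1/2}$, we have $|Dg_\eps|\lesssim\eps^{-1/2}$, and therefore also $|D\hat g|\lesssim\eps^{-1/2}$. Differentiating the definition of $\hat g$ now yields
\begin{equation}\label{eq:christoffel}
\hat Q_{\kappa A}\,\pa_\mu\pa_\nu X_\eps^A
=\tfrac12\big(\pa_\mu\hat g_{\kappa\nu}+\pa_\nu\hat g_{\kappa\mu}-\pa_\kappa\hat g_{\mu\nu}\big)+O(1)=O(\eps^{-1/2}),
\end{equation}
where the term $O(1)$ contains the derivatives of $G$. For the full second derivative we only have $|D^2X_\eps|\lesssim\omega/\eps$.

Accordingly, we split $E$ into a tangential part and a smaller remainder:
\[
E^\mu_A=b^{\mu\kappa}\hat Q_{\kappa A}+R^\mu_A,\qquad b:=a_\eps-\hat a,\qquad
R:=\big((aQ)_\eps-a_\eps Q_\eps\big)+a_\eps(Q_\eps-\hat Q).
\]
The matrix $a=a(g)$ is a smooth function of $g$. Hence Lemma \ref{lem:comm} (iii) and \eqref{eq:ghat} imply
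\[
|b|\le|a(g)_\eps-a(g_\eps)|+|a(g_\eps)-a(\hat g)|\lesssim\eps+\omega^2\lesssim\omega^2 .
\]
By Lemma \ref{lem:comm} (ii), $|(aQ)_\eps-a_\eps Q_\eps|\lesssim\eps^{1/2}\omega$. As $X$ is Lipschitz near $K$, parts (ii) and (iii) also give
\[
|Q_\eps-\hat Q|\le|(G(X)DX)_\eps-G(X)_\eps DX_\eps|+|G(X)_\eps-G(X_\eps)|\,|DX_\eps|\lesssim\eps\omega+\eps^2 .
\]
Thus $|R|\lesssim\eps^{1/2}\omega\le\omega^2$, which proves the bound for $\tau_\eps$. Finally, inserting \eqref{eq:ghat} and \eqref{eq:christoffel} into \eqref{eq:taupi}, we find
\[
|\pi_\eps|\lesssim|b|\,\eps^{-1/2}+|R|\,\frac\omega\eps+\omega^2\lesssim\omega^2\eps^{-1/2}.\qedhere
\]
\end{proof}

\begin{remark}
Without the hypothesis on $g$, formula \eqref{eq:taupi} gives $|\pi_\eps|\lesssim\omega^3/\eps$, which leads to the exponent $1/3$. The improvement comes from \eqref{eq:christoffel}: in adapted coordinates the tangential part of $D^2X_\eps$ is much smaller than its normal part.
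\end{remark}

\section{From weak solutions to stationary solutions}\label{sec:main}

For a weak solution the left hand side of \eqref{eq:tangential} involves only the first $d$ components of $H$. In adapted coordinates these are multiplied by a regularisation of the Jacobian $J$ of the coordinate change, which is merely of class $C^{1/4}$. A priori $H$ is only the divergence of a $C^{1/4}$-field plus a continuous term, so the product $HJ$ is not defined and we cannot simply pass to the limit. The following result deals with this difficulty. Its proof combines the usual dyadic estimate for products with an optimisation of the scale $\eps$.

\begin{Proposition}\label{prop:division}
Let $H=\dv S-f$ be a distribution on $\Om$ with values in row vectors of length $d$, where $S\in C^{1/4}_\loc$ and $f$ is continuous. Let $J\in C^{1/4}_\loc(\Om,\mathrm{GL}(d,\R))$. Suppose that on every relatively compact open subset of $\Om$ and for $\eps$ small,
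\begin{equation}\label{eq:hyp}
H_\eps J_\eps=\dv\tau_\eps+\pi_\eps,\qquad|\tau_\eps|\lesssim\eps^{1/2},\qquad|\pi_\eps|\lesssim1 .
\end{equation}
Then $H\in L^\infty_\loc$. If, in addition, $\pi_\eps\to0$ uniformly on each of these subsets, then $H=0$.
\end{Proposition}

\begin{proof}
Let $\mathcal F(x,\ell)$ be the set of all $\vphi\in C_c^\infty(B_\ell(x))$ with $|D\vphi|\le\ell^{-d-1}$. Any such $\vphi$ satisfies $\|\vphi\|_{L^1}\lesssim1$ and $\|D\vphi\|_{L^1}\lesssim1/\ell$. For $0<\beta<1$ we say that $(\mathrm P_\beta)$ holds if, for each compact $K\subseteq\Om$,
\[
|\lara H\vphi|\lesssim\ell^{\beta-1}\qquad(x\in K,\ \ell\text{ small},\ \vphi\in\mathcal F(x,\ell)).
\]
Subtracting the constant $S(x)$ from $S$ shows that $(\mathrm P_{1/4})$ holds.

Assume now $(\mathrm P_\beta)$, and fix $K$ and a compact neighbourhood $K'\subseteq\Om$ of $K$. We have $\rho-\rho_2=\dv\kappa$ for the vector field
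\[
\kappa(z):=\int_1^2s^{-d-1}z\,\rho(z/s)\,ds\in C_c^\infty(B_2(0),\R^d).
\]
For $m>0$ set $Z_m:=m\,H*\kappa_m$, where $\kappa_m:=m^{-d}\kappa(\cdot/m)$. By $(\mathrm P_\beta)$, on $K'$ and for $m$ small,
\begin{equation}\label{eq:Hm}
|H_m|\lesssim m^{\beta-1},\qquad H_m-H_{2m}=\dv Z_m,\qquad|Z_m|\lesssim m^\beta .
\end{equation}

Let $x\in K$, let $\ell$ be so small that $B_\ell(x)\subseteq K'$, and let $\vphi\in\mathcal F(x,\ell)$. Let $\eps=2^{-i}\ell$ for some integer $i\ge0$. Below, $m$ runs through the numbers $2^{-j}\ell$. Summing \eqref{eq:Hm} over $m<\eps$, we obtain
\begin{equation}\label{eq:tail}
|\lara{H-H_\eps}{\vphi}|\le\sum_{m<\eps}\|Z_m\|_{L^\infty(K')}\|D\vphi\|_{L^1}\lesssim\frac{\eps^\beta}{\ell}.
\end{equation}
Next we freeze $J$ at $x$. With $\tilde J:=J-J(x)$,
\begin{equation}\label{eq:freeze}
\lara{H_\eps}{\vphi}\,J(x)=\lara{H_\eps J_\eps}{\vphi}-\lara{H_\eps\tilde J_\eps}{\vphi}.
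\end{equation}
By \eqref{eq:hyp}, the first term on the right is bounded by a multiple of $\eps^{1/2}/\ell+\sup_{K'}|\pi_\eps|$. For the second term we write
\[
H_\eps\tilde J_\eps=H_\ell\tilde J_\ell+\sum_{\eps\le m<\ell}\Big(H_m(J_m-J_{2m})+(\dv Z_m)\,\tilde J_{2m}\Big).
\]
On $B_\ell(x)$ and for $m\le\ell$ we have
\[
|\tilde J_m|\lesssim\ell^{1/4},\qquad|J_m-J_{2m}|\lesssim m^{1/4},\qquad|DJ_m|\lesssim m^{-3/4}.
\]
Hence $|H_\ell\tilde J_\ell|\lesssim\ell^{\beta-3/4}$ and $|H_m(J_m-J_{2m})|\lesssim m^{\beta-3/4}$. An integration by parts gives, for $m<\ell$,
\[
|\lara{(\dv Z_m)\tilde J_{2m}}{\vphi}|\lesssim m^\beta\big(m^{-3/4}+\ell^{-3/4}\big)\lesssim m^{\beta-3/4}.
\]
Since $J(x)^{-1}$ is bounded on $K$, we can combine these bounds with \eqref{eq:tail} and \eqref{eq:freeze} to arrive at
\begin{equation}\label{eq:key}
|\lara H\vphi|\lesssim\frac{\eps^\beta+\eps^{1/2}}{\ell}+\sup_{K'}|\pi_\eps|+\sum_{\eps\le m\le\ell}m^{\beta-3/4}.
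\end{equation}

Suppose first that $\beta<3/4$, and put $\gamma:=\min(\beta,1/2)$ and $\vartheta:=\gamma+3/4-\beta\in(0,1)$. The right hand side of \eqref{eq:key} is then at most a multiple of $\eps^\gamma/\ell+\eps^{\gamma-\vartheta}$. As $\ell^{1/\vartheta}\le\ell$, we can choose $\eps$ with $\eps\le\ell^{1/\vartheta}<2\eps$. Both terms then are $O(\ell^{\gamma/\vartheta-1})$. Thus $(\mathrm P_\beta)$ implies $(\mathrm P_{\beta'})$ with
\[
\beta'=\frac\gamma\vartheta=
\begin{cases}
4\beta/3&\text{if }\beta\le1/2,\\
2/(5-4\beta)&\text{if }1/2<\beta<3/4.
\end{cases}
\]
Starting from $(\mathrm P_{1/4})$, we successively obtain the exponents
\[
\frac14,\qquad\frac13,\qquad\frac49,\qquad\frac{16}{27},\qquad\frac{54}{71}>\frac34 .
\]

We may therefore use \eqref{eq:key} with $\beta=54/71$. The sum is now $O(\ell^{\beta-3/4})$, uniformly in $\eps$. Taking for $\vphi$ a fixed multiple of $\rho_\ell(x-\cdot)$ and letting $\eps\to0$, we conclude that
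\[
\sup_K|H_\ell|\lesssim\limsup_{\eps\to0}\,\sup_{K'}|\pi_\eps|+\ell^{\beta-3/4}.
\]
Since $H_\ell\to H$ in distributions as $\ell\to0$, both claims follow.
\end{proof}

We can now prove our main result.

\begin{Theorem}\label{th:main}
Let $G$ be a smooth semi-Riemannian metric on an open subset of $\R^d\times\R^k$, and let $u\in C^{1,1/4}_\loc(\Om,\R^k)$ be a weak solution of the minimal surface system in the sense of Definition \ref{def:sol}. Then:
\begin{itemize}
\item[(i)] The first variation $H$ of the graph of $u$ is a locally bounded function.
\item[(ii)] If $u\in c^{1,1/4}_\loc$, in particular if $u\in C^{1,\alpha}_\loc$ for some $\alpha>1/4$, then $u$ is stationary.
\end{itemize}
\end{Theorem}

\begin{proof}
Both statements are local. Let $X(x)=(x,u(x))$, and let $\Phi$ and $\tilde X=X\circ\Phi^{-1}$ be as in Proposition \ref{prop:coord}, with $\alpha=1/4$. Put $\tilde H:=H[\tilde X]$.

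By density, $\lara HY=0$ for every $Y\in C^1_c$ with values in $\{0\}\times\R^k$. Hence \eqref{eq:invariance} shows that $\tilde H_A=0$ for $A>d$. The first $d$ components of $\tilde X$ form the map $\Phi^{-1}$, whose differential $J$ is invertible and of class $C^{1/4}$. Writing $\tilde H':=(\tilde H_1,\dots,\tilde H_d)$, we therefore have
\[
(\tilde H_A)_\eps\,\pa_\nu\tilde X^A_\eps=(\tilde H'_\eps J_\eps)_\nu .
\]
The metric induced by $\tilde X$ is of class $C^{1/2}$. So Proposition \ref{prop:tangential} implies that $\tilde H'$ and $J$ satisfy the hypotheses of Proposition \ref{prop:division}, and $\tilde H$ is locally bounded. If $u\in c^{1,1/4}_\loc$, then $\tilde X\in c^{1,1/4}_\loc$, so $\omega^2\eps^{-1/2}\to0$ and $\tilde H=0$. By \eqref{eq:invariance}, both conclusions carry over to $H$.
\end{proof}

The freedom in the choice of $G$ allows us to include graphs in a null direction. By the correspondence of Bordemann and Hoppe (\cite{BH}), these are the potential flows of a gas with density $\sigma$ and pressure $-1/\sigma$.

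\begin{Corollary}\label{cor:chaplygin}
Let $\sigma>0$ and $v=(v_1,\dots,v_n)$ be functions on an open subset of $\R^{1+n}$ whose modulus of continuity is $o(h^{1/4})$ on compact sets. Suppose that, in distributions,
\[
\pa_iv_j=\pa_jv_i,\qquad
\pa_tv+\nabla\Big(\frac{|v|^2}2-\frac1{2\sigma^2}\Big)=0,\qquad
\pa_t\sigma+\dv(\sigma v)=0 .
\]
Then momentum and energy are conserved:
\[
\pa_t(\sigma v)+\dv(\sigma v\otimes v)-\nabla\frac1\sigma=0,\qquad
\pa_t\Big(\frac{\sigma|v|^2}2+\frac1{2\sigma}\Big)+\dv\Big(\Big(\frac{\sigma|v|^2}2-\frac1{2\sigma}\Big)v\Big)=0 .
\]
\end{Corollary}

\begin{proof}
By the first two equations, there is locally a function $u\in c^{1,1/4}_\loc$ with $\nabla u=v$ and $2u_t=\sigma^{-2}-|v|^2$. Consider its graph $z=u(t,x)$ for the metric $G=-2\,dt\,dz+|dx|^2$. Then $\det g=-(2u_t+|\nabla u|^2)=-\sigma^{-2}$, so $L=1/\sigma$ and $F=(\sigma,\sigma v)$. The third equation thus says that $u$ is a weak solution. By Theorem \ref{th:main} it is stationary, and the asserted identities are the components of \eqref{eq:divT}.
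\end{proof}

\section{From stationarity to uniqueness}\label{sec:unique}

In this section $d=1+n$, and $G$ is the Minkowski metric on $\R^{1+n}\times\R^k$. The induced metric of a graph is $g(p)=\eta+p^\intercal p$, where $\eta=\mathrm{diag}(-1,1,\dots,1)$ and $p=Du$. We call $u$ \emph{timelike} if $g(Du)$ is Lorentzian. Once the conservation laws \eqref{eq:divT} are available, a weak solution can be compared with a classical one by the relative energy method of Dafermos and DiPerna (\cite{Da,Di}). The energy is not convex in general. As in Brenier's treatment of the Born--Infeld system (\cite{Br}), we compensate for this by using further conservation laws, which in our case are those for the minors of a gradient.

\begin{Theorem}\label{th:unique}
Let $\mathcal S=[0,t_1)\times\R^n$. Let $\bar u\in C^2(\mathcal S,\R^k)$ be a timelike solution of the minimal surface system. Let $u\in C^1(\mathcal S,\R^k)$ be timelike, and suppose that in the interior of $\mathcal S$ it is a weak solution of class $c^{1,1/4}_\loc$. If $u=\bar u$ and $\pa_tu=\pa_t\bar u$ at $t=0$, then $u=\bar u$ on $\mathcal S$.
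\end{Theorem}

\begin{proof}
Set $p=Du$, $\bar p=D\bar u$ and $w=p-\bar p$, and denote by a bar the value of a function at $\bar p$. All $O$-terms are uniform on compact subsets of $\mathcal S$. The relative energy-momentum tensor is
\begin{align*}
K^\mu_\nu&:=(F^\mu(p)-\bar F^\mu)\cdot w_\nu-\delta^\mu_\nu\big(L(p)-\bar L-\bar F\cdot w\big)\\
&=T^\mu_\nu(p)-F^\mu(p)\cdot\bar p_\nu-\big(\bar F^\mu\cdot p_\nu-\delta^\mu_\nu\bar F\cdot p\big)
+\big(\bar F^\mu\cdot\bar p_\nu+\delta^\mu_\nu(\bar L-\bar F\cdot\bar p)\big).
\end{align*}
We compute the divergences of the four terms in the last line. The first vanishes by Theorem \ref{th:main}. The second is $F(p)\cdot\pa_\nu\bar p$, since $u$ is a weak solution. The third is $-\pa_\nu\bar F\cdot p$. For smooth $u$ this follows from $\pa_\mu\bar F^\mu=0$, and in general it follows by approximation in $C^1$. The fourth is $\bar F\cdot\pa_\nu\bar p-\pa_\nu\bar F\cdot\bar p$. Since $DF=D^2L$ is symmetric, we obtain
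\begin{equation}\label{eq:divK}
\pa_\mu K^\mu_\nu=-\big(F(p)-\bar F-DF(\bar p)w\big)\cdot\pa_\nu\bar p=O(|w|^2).
\end{equation}

To identify the quadratic part of $K$, we decompose $(0,w_\nu)$ into a part tangent and a part normal to the graph of $\bar u$. The tangential part has the components $B^\mu_\nu=\bar g^{\mu\kappa}\bar p_\kappa\cdot w_\nu$. For $\xi,\zeta\in\R^k$ let $\mathcal N(\xi,\zeta)$ be the scalar product of the normal parts of $(0,\xi)$ and $(0,\zeta)$. The normal space is spacelike, and no non-zero vertical vector is tangent to a graph, so $\mathcal N$ is positive definite. We have
\[
g(p)=(I+B)^\intercal\bar g\,(I+B)+\big(\mathcal N(w_\mu,w_\nu)\big)_{\mu,\nu}.
\]
Hence the quadratic term in the Taylor expansion of $L(\bar p+w)$ is $q_0+q_1$, where
\[
q_0=\tfrac12\bar L\,\bar g^{\mu\nu}\mathcal N(w_\mu,w_\nu),\qquad
q_1=\tfrac12\bar L\big((\operatorname{tr}B)^2-\operatorname{tr}(B^2)\big).
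\]
For a quadratic form $q$ in $w$, write $K[q]^\mu_\nu:=(\pa q/\pa w_\mu)\cdot w_\nu-\delta^\mu_\nu q$. Then
\[
K=K[q_0]+K[q_1]+O(|w|^3).
\]
The form $q_1$ is a linear combination, with $C^1$-coefficients, of the minors $w^i_\kappa w^j_\lambda-w^i_\lambda w^j_\kappa$. Each minor $q$ is a null Lagrangian, so $K[q]$ is divergence free whenever $w$ is the gradient of a smooth map. By approximation this remains true for $C^1$-maps. Therefore $K':=K-K[q_1]$ satisfies
\begin{equation}\label{eq:Kprime}
\pa_\mu K'^\mu_\nu=O(|w|^2),\qquad K'=K[q_0]+O(|w|^3).
\end{equation}

Fix $x_0\in\R^n$ and let
\[
\theta(t,x):=t+\tfrac12\big(\sqrt{1+|x-x_0|^2}-1\big).
\]
For $0\le c<t_1$ the set $\mathcal S_c:=\mathcal S\cap\{\theta\le c\}$ is compact. The level sets of $\theta$ are spacelike for $\eta$, hence also for $\bar g\ge\eta$. So the $C^1$-vector field $Z^\nu:=\bar g^{\nu\mu}\pa_\mu\theta$ is $\bar g$-timelike. In a $\bar g$-orthonormal frame $e_0,\dots,e_n$ with $e_0$ parallel to $Z$,
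\[
K[q_0]^\mu_\nu Z^\nu\pa_\mu\theta=\tfrac12\bar L\,|\bar g(Z,Z)|\sum_{a=0}^n\mathcal N\big(w(e_a),w(e_a)\big),
\]
which is positive definite in $w$.

The current $j^\mu:=K'^\mu_\nu Z^\nu$ is continuous on $\mathcal S$ and vanishes at $t=0$, since $w$ does. By \eqref{eq:Kprime} its divergence is $O(|w|^2)$. Testing with the Lipschitz function $(c-\theta)_+$ therefore produces no boundary term and gives
\begin{equation}\label{eq:energy}
\int_{\mathcal S_c}j^\mu\pa_\mu\theta=\int_{\mathcal S_c}(c-\theta)\,\pa_\mu j^\mu\lesssim\int_{\mathcal S_c}(c-\theta)|w|^2 .
\end{equation}

Let $c_*$ be the supremum of all $c\in[0,t_1)$ such that $w=0$ on $\mathcal S_c$. The value $c=0$ is admissible, because $\mathcal S_0=\{(0,x_0)\}$. Suppose that $c_*<t_1$. By continuity, $w=0$ on $\mathcal S_{c_*}$ and $\sup_{\mathcal S_c}|w|\to0$ as $c\searrow c_*$. For $c>c_*$ close to $c_*$ we thus have $|w|^2\lesssim j^\mu\pa_\mu\theta$ on $\mathcal S_c$. Also, $c-\theta\le c-c_*$ wherever $w\ne0$. Hence \eqref{eq:energy} yields
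\[
\int_{\mathcal S_c}|w|^2\le C(c-c_*)\int_{\mathcal S_c}|w|^2,
\]
with $C$ independent of $c$. This forces $w=0$ on $\mathcal S_c$ for some $c>c_*$, a contradiction. So $c_*=t_1$, and in particular $w(t,x_0)=0$ for all $t<t_1$. Since $x_0$ was arbitrary and $u=\bar u$ at $t=0$, the theorem follows.
\end{proof}

We close with some questions that remain open. The main one is whether the exponent $1/4$ in Theorem \ref{th:main} is optimal for $n\ge2$. The bootstrap in Proposition \ref{prop:division} has room to spare, and the restriction comes from the term $\pi_\eps$ in \eqref{eq:tangential}. Heuristically, this term describes the exchange of energy between four waves. In two or more space dimensions such interactions can be resonant without the waves being parallel, so we do not expect that a further change of variables removes it. We have, however, no example of a weak solution of class $C^{1,1/4}$ that fails to be stationary. By Theorem \ref{th:main} (i), its defect would have to be a bounded function.

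It would also be of interest to replace H\"older continuity by a Besov condition on a bounded gradient, as is possible in the general theory (\cite{GMS}). Our construction of adapted coordinates uses the continuity of $Du$ and does not extend to that setting as it stands. Finally, one may ask whether a similar improvement on $1/3$ holds for the full Born--Infeld theory of electromagnetism, where the solution does not come with an immersion that can be reparametrised.

\end{document}
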